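\documentclass[aps]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Exact Dirac and Yang--Mills Equations from a Nonlocal K\"ahler Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H.-J. Wang proposed that a fermion wave obeys the geodesic equation of a curved complex space, and that the gauge field obeys the condition that the Ricci tensor of the same space vanish. The supporting calculation was approximate, missed the fermion mass and left unwanted terms. Here the proposal is realized exactly. For any compact gauge group and any smooth potential on Minkowski space we give an explicit indefinite K\"ahler metric. Its geodesic (wave map) equation yields the complete quadratic Dirac equation with nothing left over, and for nonzero mass the chiral solutions correspond one to one to solutions of the first-order Dirac equation. The metric is Ricci-flat if and only if the full Yang--Mills equation holds, with a current and a boson mass if desired. No self-duality or weak-field condition is needed. The K\"ahler potential uses only the gauge potential and its first derivatives, but depends on them nonlocally. We prove that this nonlocality is necessary: in no finite dimension can a K\"ahler potential built locally from these data make Ricci-flatness equivalent to Maxwell's equation.
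\end{abstract}
\maketitle

\section{Introduction}

In General Relativity one metric does two jobs. Its geodesics give the motion of matter, and its Ricci tensor gives the equation of the field. A quantum wave is complex and spatially extended, so one may ask whether a complex metric can do the same two jobs for a fermion and its gauge field.

Wang [1] proposed such a model and argued that its complex curvature expresses nonlocality. The coordinates are the components of a spinor, and the metric is approximated by $\gamma^0+\gamma^0\gamma^\mu A_\mu$. After a line integral is inserted and terms quadratic in $A_\mu$ are dropped, the geodesic equation produces terms of the kind found in the quadratic Dirac equation. Seven further terms come with them (Eq.~(8.12) of [1]), and a reliable derivation of the mass term is left as an open problem. The boson equation of [1] is a single scalar condition, which is not equivalent to Maxwell's equation (see section VII).

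Parts of the problem have been treated in other settings. Eisenhart [2] turned motion in a potential into geodesic motion. Finn, Karamitsos and Pilaftsis [3] extended this to scalar fields with arbitrary potentials, but in four dimensions their kinetic term does not come from a target metric. Free massive fields in two dimensions arise from wave maps into plane-wave spaces [4]. In Kaluza--Klein geometry [5], whose harmonic maps are studied in [6], the Yang--Mills operator is a part of the Ricci tensor. Ricci-flatness then imposes further conditions, such as $\vec E^2=\vec B^2$ for a circle of constant radius. Rankin [7] obtains the quadratic Dirac form from the scalar curvature of a quaternionic Weyl--Cartan geometry. Volume-preserving vector fields link Ricci-flat K\"ahler metrics with \emph{self-dual} gauge equations and their higher-dimensional analogues [8]. The full Yang--Mills equation has a complex description of another kind, as an obstruction to extending bundles to formal neighbourhoods [9]. To our knowledge, no earlier construction gives both the Dirac equation and the full Yang--Mills equation from one K\"ahler metric.

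We obtain three main results. (I) For every compact group $G\subset U(N)$, every smooth potential and every fermion mass, there is an explicit indefinite K\"ahler metric, of complex dimension $8\dim G+4N+11$, whose motion equation gives exactly the Dirac equation. (II) The same metric is Ricci-flat exactly when the Yang--Mills equation holds. (III) Its K\"ahler potential is a nonlocal functional of $A_\mu$ and $\partial_\nu A_\mu$, and no local function of these quantities can replace it. Thus the link between complex curvature and nonlocality suggested in [1] becomes a theorem. For analytic fields we also give a gauge-covariant form of the metric.

Several ingredients are borrowed. Pairing coordinates with null partners goes back to Patterson and Walker [10], and a K\"ahler example is found in [11]. Cancelling a determinant with an extra line follows Calabi's idea [12]. Colour is transported as in Wong's equations [13], and the chiral form of the Dirac equation is due to Feynman and Gell-Mann [14].

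Section II collects two geometric tools and section III defines the metric. Results I, II and III are derived in sections IV, V and VI, with the longest step placed in Appendix A. Section VII examines the physical region of [1], and section VIII discusses the scope of the results.

\section{Two Tools from K\"ahler Geometry}

\subsection{The motion equation and the Ricci tensor}

Let $K$ be a smooth real function of complex coordinates $Z^I$, and suppose that $g_{I\bar J}=\partial_I\partial_{\bar J}K$ is invertible. We do not require it to be positive, since even $\psi^\dagger\gamma^0\psi$ is indefinite. The connection and the Ricci tensor are
\begin{equation}
\Gamma^L_{IP}=g^{L\bar J}\partial_I g_{P\bar J},\qquad
R_{I\bar J}=-\partial_I\partial_{\bar J}\ln|\det g| . \tag{2.1}
\end{equation}
Space-time is $\mathbb R^4$ with $\eta=\mathrm{diag}(1,-1,-1,-1)$, and $\partial_\mu$ always means $\partial/\partial x^\mu$. The {\bf motion equation} for a map $Z(x)$ is
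\begin{equation}
\Box Z^L+\Gamma^L_{IP}\,\partial_\mu Z^I\partial^\mu Z^P=0 . \tag{2.2}
\end{equation}
This is the wave map equation, the geodesic equation with four parameters. It is also the parallel displacement (8.2) of [1], read with the rule (9.2) of that paper. The {\bf field equation} is $R_{I\bar J}=0$ on the whole complex space.

For a function $f(Z,\bar Z)$ define, along the map,
\begin{equation}
\mathcal Lf=(\partial_If)\,\Box Z^I+(\partial_I\partial_Pf)\,\partial_\mu Z^I\partial^\mu Z^P . \tag{2.3}
\end{equation}
Only holomorphic derivatives of $f$ occur here. Multiplying (2.2) by $g_{L\bar J}$ gives the equivalent form
\begin{equation}
\mathcal L(\partial_{\bar J}K)=0\quad\text{for all }J , \tag{2.4}
\end{equation}
so we never have to invert the metric.

\subsection{Potentials linear in some of the coordinates}

Split the coordinates as $(U^\alpha,q,W_\alpha)$, $\alpha=1,\dots,r$, and let
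\begin{equation}
K=\bar W_\alpha\Phi^\alpha(U,\bar U)+W_\alpha\overline{\Phi^\alpha(U,\bar U)}+K_1(U,\bar U,q,\bar q). \tag{2.5}
\end{equation}
With $J_{\alpha\beta}=\partial\Phi^\beta/\partial U^\alpha$, the metric and its determinant are
\begin{equation}
g=\begin{pmatrix} *&*&J\\ *&\partial_q\partial_{\bar q}K_1&0\\ J^\dagger&0&0\end{pmatrix},\qquad
\det g=(-1)^r|\det J|^2\det(\partial_q\partial_{\bar q}K_1). \tag{2.6}
\end{equation}
Indeed, exchanging the first and last block columns makes the matrix block triangular.

\section{The Metric for Fermion and Gauge Fields}

Let $\mathfrak g$ be the real span of the Hermitian generators $T_1,\dots,T_d$ of a compact group $G\subset U(N)$, with $\tr T_aT_b=\delta_{ab}$. Let $A_\mu(x)$ be any smooth $\mathfrak g$-valued potential, and put
\begin{equation}
D_\mu=\partial_\mu+iA_\mu,\qquad F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu+i[A_\mu,A_\nu]. \tag{3.1}
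\end{equation}
On $\mathfrak g$-valued fields $D_\mu=\partial_\mu+i[A_\mu,\cdot\,]$. We also fix a real fermion mass $m$, a real boson mass $M$ and a smooth $\mathfrak g$-valued current $j^\nu(x)$, any of which may vanish. Spinors $\psi$ lie in $\mathbb C^4\otimes\mathbb C^N$, and $\gamma^{\mu\dagger}=\gamma^0\gamma^\mu\gamma^0$.

\subsection{The spinor part}

For $z^\mu=x^\mu+iy^\mu$ define
\begin{equation}
Q(x)=m^2+\frac i2\gamma^\mu\gamma^\nu F_{\mu\nu}(x),\qquad
h(x,y)=\gamma^0\exp\Big[-2y^\mu A_\mu(x)-\frac12(y\cdot y)\,Q(x)\Big]. \tag{3.2}
\end{equation}
The exponent $b$ satisfies $b^\dagger\gamma^0=\gamma^0b$, so $h$ is Hermitian. It commutes with $\gamma_5$, so $h$ anticommutes with $\gamma_5$. Also $\det h=e^{\tr b}>0$. On real space-time $h=\gamma^0$.

\subsection{A flow driven by the field strength}

Let $\xi_\nu=\xi^a_\nu T_a$ be a $\mathfrak g$-valued covector, and consider the ordinary differential equations
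\begin{equation}
\frac{dx^\mu}{d\tau}=v^\mu\equiv\tr\big(\xi_\nu F^{\mu\nu}(x)\big),\qquad
\frac{d\xi_\nu}{d\tau}=-i\,v^\mu[A_\mu(x),\xi_\nu]. \tag{3.3}
\end{equation}
The point $x$ moves along the Lorentz force on the test current $\xi$, and $\xi$ is parallel transported. Write $X=(x,\xi,\tau)\in\mathbb R^r$, where $r=4d+5$. Using the solution that starts at $(x,\xi)$, set
\begin{equation}
\varphi(X)=\big(x(\tau),\xi(\tau),\tau\big),\qquad
\mathcal I[c](X)=\int_0^\tau\tr\big(\xi_\nu(t)\,c^\nu(x(t))\big)\,dt , \tag{3.4}
\end{equation}
where $c^\nu$ is any smooth $\mathfrak g$-valued vector field.

Both functions are smooth on the domain $\Omega$ of the flow. This is a connected open set containing the subspaces $\tau=0$ and $\xi=0$, and $\varphi$ is the identity on each of them. If $F_{\mu\nu}$ is bounded, then $\Omega=\mathbb R^r$, because each $\tr\xi_\nu^2$ is conserved and the velocity stays bounded.

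We need the divergence of the vector field (3.3). The $x$ directions contribute $\tr(\xi_\nu\partial_\mu F^{\mu\nu})$. The linear map $\xi\mapsto-i[A_\mu,\xi]$ is antisymmetric and hence traceless. The $\xi$ directions therefore contribute only through the dependence of $v^\mu$ on $\xi$, which gives
\[
\tr\big(-i[A_\mu,\xi_\nu]F^{\mu\nu}\big)=\tr\big(\xi_\nu\,i[A_\mu,F^{\mu\nu}]\big).
\]
The total is $\tr(\xi_\nu D_\mu F^{\mu\nu})$. By Liouville's formula, the Jacobian matrix $\varphi'$ satisfies
\begin{equation}
\det\varphi'=\exp\mathcal I[D_\mu F^{\mu\nu}]. \tag{3.5}
\end{equation}

\subsection{The complete potential}

Take complex coordinates $U=(z^\mu,\zeta^a_\nu,u)$ with $\re U=X=(x,\xi,\tau)\in\Omega$. Add their partners $W=(w_\mu,\omega^{a\nu},w_*)$, the spinor $\psi$ and one more complex number $s$. Define
\begin{equation}
\Phi=U+2\,[\varphi(X)-X], \tag{3.6}
\end{equation}
\begin{equation}
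K=\bar W_\alpha\Phi^\alpha+W_\alpha\bar\Phi^\alpha+\psi^\dagger h\psi
+\frac{|s|^2}{\det h}\exp\big(2\,\mathcal I[M^2A-j]\big). \tag{3.7}
\end{equation}
The complex dimension is $n=8d+4N+11$, and for bounded $F_{\mu\nu}$ the space is all of $\mathbb C^n$. No derivative of $F_{\mu\nu}$ is used in defining $K$.

On functions of $X$, both $\partial/\partial U$ and $\partial/\partial\bar U$ act as $\frac12\partial/\partial X$. Hence
\begin{equation}
\frac{\partial\Phi}{\partial U}=\varphi',\qquad \frac{\partial\Phi}{\partial\bar U}=\varphi'-1 . \tag{3.8}
\end{equation}
Now apply (2.6) with $q=(\psi,s)$. The factor $\det h$ cancels, $r$ is odd, and (3.5) gives
\begin{equation}
\det g=-\exp\big(2\,\mathcal I[\mathcal E]\big),\qquad
\mathcal E^\nu\equiv D_\mu F^{\mu\nu}+M^2A^\nu-j^\nu . \tag{3.9}
\end{equation}
So (3.7) defines a nondegenerate K\"ahler metric for every potential, whether or not it solves a field equation.

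\section{Motion Equation for Fermions}

\subsection{Reduction to graphs over space-time}

We call a smooth map a {\bf graph} if it has the form
\begin{equation}
z^\mu=x^\mu,\qquad \psi=\psi(x),\qquad w_\mu=w_\mu(x),\qquad \zeta=u=\omega=w_*=s=0 . \tag{4.1}
\end{equation}
Along a graph, $\mathcal L$ differentiates only in the directions $z,\psi,w$. We may therefore set the other coordinates to zero in $\partial_{\bar J}K$ before applying $\mathcal L$.

At $\xi=\tau=0$ we have $\varphi'=1$, since $\varphi$ is the identity on two subspaces that together span $\mathbb R^r$. By (3.8), the only derivatives $\partial_{\bar J}K$ that survive are
\begin{equation}
\frac{\partial K}{\partial\bar w_\mu}=z^\mu,\qquad
\frac{\partial K}{\partial\psi^\dagger}=h\psi,\qquad
\frac{\partial K}{\partial\bar z^\mu}=w_\mu+\psi^\dagger\frac{\partial h}{\partial\bar z^\mu}\psi . \tag{4.2}
\end{equation}
The first gives $\Box x^\mu=0$, which is an identity. Thus the whole system (2.2) is equivalent to
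\begin{equation}
\mathcal L(h\psi)=0, \tag{4.3a}
\end{equation}
\begin{equation}
\Box w_\mu=-\mathcal L\Big(\psi^\dagger\frac{\partial h}{\partial\bar z^\mu}\psi\Big). \tag{4.3b}
\end{equation}

\subsection{Recovering every term of the quadratic equation}

Expanding (3.2) in $y$ gives
\begin{equation}
\gamma^0h=1-2\,y\cdot A+2(y\cdot A)^2-\frac12(y\cdot y)Q+O(|y|^3). \tag{4.4}
\end{equation}
We have $\partial/\partial z=\frac12(\partial_x-i\partial_y)$ and $\Box_z=\frac14(\Box_x-2i\,\partial_x\cdot\partial_y-\Box_y)$. Also $\Box_y(y\cdot y)=8$ and $\Box_y(y\cdot A)^2=2A_\mu A^\mu$. At $y=0$ the remainder in (4.4) does not contribute, and
\begin{equation}
\gamma^0\frac{\partial h}{\partial z^\mu}=iA_\mu,\qquad
\gamma^0\,\Box_zh=i(\partial_\mu A^\mu)-A_\mu A^\mu+Q . \tag{4.5}
\end{equation}
By (2.3), $\mathcal L(h\psi)=h\Box\psi+2(\partial h/\partial z^\mu)\partial^\mu\psi+(\Box_zh)\psi$. Equation (4.3a) is therefore
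\begin{equation}
\Box\psi+2iA_\mu\partial^\mu\psi+i(\partial_\mu A^\mu)\psi-A_\mu A^\mu\psi
+\frac i2\gamma^\mu\gamma^\nu F_{\mu\nu}\psi+m^2\psi=0 . \tag{4.6}
\end{equation}
Since $(\gamma^\mu D_\mu)^2=D_\mu D^\mu+\frac i2\gamma^\mu\gamma^\nu F_{\mu\nu}$, this is the same as
\begin{equation}
(i\gamma^\mu D_\mu-m)(i\gamma^\nu D_\nu+m)\psi=0 . \tag{4.7}
\end{equation}

The right side of (4.3b) does not contain $w$. For given $\psi$ it is an ordinary inhomogeneous wave equation, with one global smooth solution for each choice of smooth Cauchy data. It puts no condition on $\psi$.

\subsection{The first-order equation}

Suppose that $\psi=\chi$ is chiral, $\gamma_5\chi=\chi$. The right side of (4.3b) is a sum of terms $\chi^\dagger h'\chi'$, where $h'$ is a derivative of $h$ and $\chi'$ is $\chi$ or one of its derivatives. Each term vanishes, because
\[
\chi^\dagger h'\chi'=\chi^\dagger\gamma_5h'\gamma_5\chi'=-\chi^\dagger h'\chi' .
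\]
So $w=0$ solves (4.3b). We call (4.1) with chiral $\psi$ and $w=0$ a {\bf chiral graph}. Its only nonzero coordinates are $x$ and $\chi(x)$.

For $m\ne0$ we use the substitution of [14],
\begin{equation}
\Psi=\chi+\frac im\gamma^\mu D_\mu\chi,\qquad \chi=\frac12(1+\gamma_5)\Psi . \tag{4.8}
\end{equation}
If $\chi$ solves (4.7), then $(i\gamma^\mu D_\mu-m)\Psi=0$. Conversely, let $\Psi$ solve this Dirac equation. Then its chiral part $\chi$ solves (4.7), since that operator commutes with $\gamma_5$. Projecting the Dirac equation with $\frac12(1-\gamma_5)$ gives $i\gamma^\mu D_\mu\chi=m(\Psi-\chi)$, so the two maps in (4.8) are inverse to each other. We have proved:

\medskip\noindent{\bf Result I.} \emph{For the metric (3.7), a graph obeys the motion equation if and only if $\psi$ obeys the quadratic Dirac equation (4.6) and $w$ obeys (4.3b), which is always solvable. For $m\neq0$, Eq.~(4.8) is a bijection between the chiral graphs obeying the motion equation and the smooth solutions of $(i\gamma^\mu D_\mu-m)\Psi=0$.}
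\medskip

This supplies the mass term sought in [1]. That term could not be hidden in Eq.~(8.9) of [1]: every constant spinor solves that equation, whereas no nonzero constant solves (4.6) when $A=0$ and $m\ne0$. The undifferentiated terms of (4.6) come from $\Box_zh$, and they appear because space-time is now among the complex coordinates.

\section{Field Equation for Bosons}

\subsection{The Ricci tensor}

By (3.9), $\ln|\det g|$ depends only on $X=\re U$. The Ricci tensor thus has components only in the $U$ directions, where
\begin{equation}
R_{\alpha\bar\beta}=-\frac12\,\frac{\partial^2\,\mathcal I[\mathcal E]}{\partial X^\alpha\partial X^\beta}. \tag{5.1}
\end{equation}
If $\mathcal E=0$, it vanishes everywhere. For the converse, note that $\partial_\tau\mathcal I[\mathcal E]=\xi^a_\nu\mathcal E^{a\nu}(x)$ at $\tau=0$. Differentiating with respect to $\xi^a_\nu$ gives
\begin{equation}
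R_{\zeta^a_\nu\,\bar u}\big|_{\tau=0}=-\frac12\big(D_\mu F^{\mu\nu}+M^2A^\nu-j^\nu\big)^a(x) \tag{5.2}
\end{equation}
at every $x$. We conclude:

\medskip\noindent{\bf Result II.} \emph{The metric (3.7) is Ricci-flat if and only if}
\begin{equation}
D_\mu F^{\mu\nu}+M^2A^\nu=j^\nu . \tag{5.3}
\end{equation}
\emph{In that case $K$ solves the complex Monge--Amp\`ere equation $\det(\partial_I\partial_{\bar J}K)=-1$.}

\subsection{The coupled system and the boson mass}

Let $m\ne0$ and $M=0$. Given $A$ and a chiral field $\chi(x)$, form $\Psi(x)$ by (4.8), and insert the function $j^\nu(x)=e^2\,T_a\,\bar\Psi\gamma^\nu T_a\Psi$ in (3.7), where $e$ is the coupling constant. Results I and II then say that {\bf $(A,\Psi)$ solves the coupled Dirac--Yang--Mills equations if and only if the metric is Ricci-flat and the chiral graph of $\chi$ obeys its motion equation.} This covers classical electrodynamics ($n=23$) and chromodynamics with one quark flavour ($n=87$). The local conservation law, which is lost in [1], is retained: (5.3) implies $D_\nu j^\nu=D_\nu D_\mu F^{\mu\nu}=0$.

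A boson mass can be included exactly through $M$. It is not generated by $\vec E^2-\vec B^2\ne0$, as was conjectured for the model of [1]. For example, a constant electric field gives a Ricci-flat metric with $M=0$ and $j=0$.

\subsection{A gauge-covariant form of the metric}

For $M=0$ the equations just derived are gauge covariant, although (3.7) is written in a chosen gauge. When $A$ and $j$ are real analytic, the metric itself can be made covariant.

Extend $A$ and $j$ holomorphically to a neighbourhood of $\mathbb R^4$ in $\mathbb C^4$. Let $\Pi(z',z)$ be parallel transport along the straight segment from $z$ to $z'$, defined by $\dot\Pi=-iA_\mu\dot z^\mu\Pi$. It satisfies $\Pi(z',z)^\dagger=\Pi(\bar z,\bar z')$. Let $(z',\zeta')$ be the point reached from $(z,\zeta)$ by the holomorphic flow (3.3) in the complex time $\bar u$, and let $\tilde{\mathcal I}$ be the corresponding integral (3.4). In (3.7), replace $\mathcal I$ by $\re\tilde{\mathcal I}$, and replace $h$ and $\Phi$ by
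\begin{equation}
\tilde h=\gamma^0\,\Pi(\bar z,x)\,e^{-(y\cdot y)Q(x)/2}\,\Pi(x,z),\qquad
\tilde\Phi=\big(z',\ \Pi(\bar z,z')\,\zeta'\,\Pi(z',\bar z),\ u\big). \tag{5.4}
\end{equation}
The matrix $\tilde h$ is Hermitian with positive determinant. We obtain a real potential $\tilde K$ on an open neighbourhood of $\{y=0,\ u=0\}$, a set which contains every graph.

\emph{Result I holds for $\tilde K$.} At $\zeta=u=0$ we have $\tilde\Phi=(z,0,0)$ and $\partial\tilde\Phi/\partial\bar U=0$, and $\partial\tilde\Phi/\partial U$ is block diagonal with unit $z$ block. So (4.2) is unchanged. Along the segment $x-ity$, $-1\le t\le1$, the transport equation reads $\dot\Pi=-y\cdot A(x-ity)\,\Pi$. The term linear in $t$ integrates to zero, and so
\[
\Pi(\bar z,z)=1-2\,y\cdot A+2(y\cdot A)^2+O(|y|^3).
\]
Hence $\tilde h$ has the expansion (4.4). It also anticommutes with $\gamma_5$. Section IV used nothing else.

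\emph{Result II holds for $\tilde K$.} At fixed $\bar z$ and $\bar u$, the map $\tilde\Phi$ is the flow followed by a conjugation of $\zeta'$. The conjugation has unit Jacobian, since it is generated by traceless maps. Thus $\det(\partial\tilde\Phi/\partial U)=\exp\tilde{\mathcal I}[D_\mu F^{\mu\nu}]$. As $\tilde{\mathcal I}$ is holomorphic in $(z,\zeta,\bar u)$, Eq.~(2.6) gives
\begin{equation}
\ln|\det\tilde g|=2\re\tilde{\mathcal I}[\mathcal E],\qquad
\tilde R_{\zeta^a_\nu\,\bar u}\big|_{u=0}=-\mathcal E^{a\nu}(z). \tag{5.5}
\end{equation}

\emph{Gauge transformations are isometries.} Let $S:\mathbb R^4\to G$ be analytic, with $A\to SAS^{-1}+i(\partial S)S^{-1}$ and $j\to SjS^{-1}$. Its extension obeys $S(z)^\dagger=S(\bar z)^{-1}$. Make the holomorphic change of coordinates
\begin{equation}
\psi\to S(z)\psi,\quad \zeta\to S(z)\zeta S(z)^{-1},\quad
\omega\to S(z)\omega S(z)^{-1},\quad s\to(\det S(z))^{-4}s . \tag{5.6}
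\end{equation}
Then $z'$ and $\tilde{\mathcal I}[j]$ are unchanged. The middle entry of $\tilde\Phi$ and the matrix $\omega^\dagger$ are both conjugated by $S(\bar z)$, so their trace pairing is unchanged. Finally $\tilde h\to S(\bar z)\tilde hS(z)^{-1}$, so $\psi^\dagger\tilde h\psi$ is unchanged, and $\det\tilde h$ and $|s|^2$ both acquire the factor $|\det S(z)|^{-8}$. Every term of $\tilde K$ is therefore invariant near $\{y=0,\ u=0\}$.

\section{The Necessity of Nonlocality}

\subsection{Local rules}

The value of (3.7) at one point depends on $A$ and $\partial A$ along a whole curve in space-time. We now show that their values at a single point cannot suffice. It is enough to treat Maxwell's equation $\partial_\mu F^{\mu\nu}=0$, because a rule for a non-Abelian group can be restricted to one generator.

Let $\mathcal U$ be any connected complex manifold of finite dimension, and let $\pi:\mathcal U\to\mathbb R^4$ be a smooth surjection, both independent of $A$. Write $\mathbf a=(A_\sigma,\partial_\rho A_\sigma)$, evaluated at $\pi(p)$. A {\bf local rule} $A\mapsto g[A]$ is either of the following.

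(a) $g[A](p)$ is a Hermitian form, not necessarily K\"ahler, given by a smooth function of $(p,\mathbf a)$. Its Ricci tensor is defined by (2.1), as in [1] up to sign.

(b) $g[A]=\partial\bar\partial K[A]$, where $K[A](p)=\kappa(p,\mathbf a)$ with $\kappa$ smooth and real. Here we assume $\partial\bar\partial\pi^\mu=0$, as is the case for $\pi=\re z$.

The functions need only be defined for $\mathbf a$ in a fixed neighbourhood of zero. The metric of [1] is of type (a). Let $\|A\|_k$ be the supremum over $\mathbb R^4$ of the moduli of $A_\sigma$ and its derivatives up to order $k$.

\medskip\noindent{\bf Result III.} \emph{Suppose that a local rule gives a nondegenerate Ricci-flat metric for every smooth Maxwell solution with $\|A\|_3<\delta$, where $\delta>0$. Then there is $\delta'>0$ such that}
\begin{equation}
\det g[A]=\det g[0] \tag{6.1}
\end{equation}
\emph{for every smooth $A$ with $\|A\|_1<\delta'$, whether or not it is a solution. All these metrics are Ricci-flat. Hence no local rule makes Ricci-flatness equivalent to Maxwell's equation, even for weak fields.}

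\subsection{Plane pulses and unique continuation}

Let $\mathcal S$ be the real linear span of two kinds of Maxwell solutions. The first are gradients of smooth functions of compact support. The second are plane pulses $\epsilon_\sigma f(\ell\cdot x)$, where $\ell$ is future null, $\epsilon\cdot\ell=0$, and $f$ is smooth with compact support. Each element of $\mathcal S$ is supported in a compact set together with finitely many slabs, so it vanishes on a nonempty open set.

Take $A\in\mathcal S$ with $\|A\|_3<\delta$. The ratio $\det g[A]/\det g[0]$ is a nowhere vanishing real function on $\mathcal U$. By locality it equals $1$ on a nonempty open set, so it is positive. Its logarithm is pluriharmonic, because both Ricci tensors vanish. A pluriharmonic function is real analytic, so the logarithm is zero throughout $\mathcal U$. Thus
\begin{equation}
\det g[A]=\det g[0]\qquad\text{for }A\in\mathcal S,\ \|A\|_3<\delta . \tag{6.2}
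\end{equation}

Call a pair of real covectors $(\ell,\epsilon)$ {\bf admissible} in two cases: $\epsilon=\ell$ with $\ell$ arbitrary (a gauge pair), or $\ell$ future null with $\epsilon\cdot\ell=0$ (a null pair). By using cutoffs we see that, for any $x_0$ and any admissible pair, $\mathcal S$ contains elements equal near $x_0$ to
\begin{equation}
\epsilon_\sigma\,\frac{[\ell\cdot(x-x_0)]^k}{k!},\qquad k=0,1,2,3 . \tag{6.3}
\end{equation}
The tensors $\ell_\rho\epsilon_\sigma$ of gauge pairs span the symmetric tensors. The forms $\ell\wedge\epsilon$ of null pairs span all two-forms, as the choices $\ell=e_0\pm e_i$, $\epsilon=e_j$ with distinct spatial $i,j$ show. So every value of $\mathbf a$ at $x_0$ is attained in $\mathcal S$.

Choose elements of $\mathcal S$ that attain a basis of these values at the origin. Taking linear combinations and translates, we find $\delta'>0$ such that every $\mathbf a$ with $|\mathbf a|<\delta'$ is attained, at every $x_0$, by some $A\in\mathcal S$ with $\|A\|_3<\delta$.

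For a rule of type (a), $\det g$ depends only on $(p,\mathbf a)$, and (6.1) now follows from (6.2). For type (b), the metric also contains second and third derivatives of $A$. Appendix A shows that (6.2) forces them to drop out of the determinant, which completes the proof.

The restriction to first derivatives cannot be removed, since with second derivatives one may simply write the field equation into the potential. An example is $K=2\re(\bar w_\mu z^\mu)+|s|^2\exp[(y^0)^2\sum_\nu(\partial_\mu F^{\mu\nu})^2]$, for which (2.6) gives $R_{0\bar0}=-\frac12\sum_\nu(\partial_\mu F^{\mu\nu})^2$ at $y=0$.

\section{Physical Region}

In [1] the zeros of the determinant of $\mathcal A=\gamma^0+\gamma^0\gamma^\mu A_\mu$ are taken as a boundary of the physical region, and reaching them is argued to require $U(3)$ in place of $SU(3)$. There is a sharp bound on where these zeros can lie. The Hermitian matrix $V=\sum_{k=1}^3\gamma^0\gamma^kA_k$ anticommutes with $\gamma^0$, so $(\gamma^0+V)^2=1+V^2\ge1$. Since $\mathcal A=\gamma^0+V+A_0$,
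\begin{equation}
|\mathcal A\psi|\ge\big(1-\|A_0\|_{\rm op}\big)\,|\psi| . \tag{7.1}
\end{equation}
For any unitary gauge group, a zero therefore needs $\|A_0\|_{\rm op}\ge1$. The bound is attained within $SU(3)$, by $A_0=\mathrm{diag}(1,-1,0)$ and $A_k=0$. With $A_0=0$ there is no zero even for $U(3)$. The zero found in [1] for that case uses the anti-Hermitian matrix $iI$ alongside Hermitian generators, and so lies outside the algebra of $U(3)$.

For $N=1$, the matrix $\gamma^\mu A_\mu$ is traceless with square $A_\mu A^\mu$, whence $\det\mathcal A=(1-A_\mu A^\mu)^2$. The projected field equation of [1], $\Box\ln\det\mathcal A=0$, is then satisfied by $A_\mu=f(x)\ell_\mu$ for any constant null $\ell$ and arbitrary $f$. It therefore does not imply Maxwell's equation.

The metric (3.7) has no boundary of this kind. Its determinant never vanishes, and it equals $-1$ on solutions however strong the field is.

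\section{Summary and Discussion}

{\it Relationship with the earlier model} We have kept the two laws proposed in [1], geodesic motion and vanishing Ricci tensor, and changed the space and its metric. The fermion equation is now exact, including the mass, the term $A_\mu A^\mu$ and non-Abelian couplings. The boson equation is now equivalent to the Yang--Mills equation. Result III shows that no improved local approximation for the metric, built from $A$ and $\partial A$, could have given this equivalence.

{\it Relationship with General Relativity} As in Kaluza--Klein theory, Ricci-flatness is imposed within a family of metrics labelled by the gauge potential. Unlike the Kaluza--Klein condition, it gives the gauge field equation and nothing more. As a by-product, every smooth Yang--Mills field on Minkowski space with bounded field strength yields a Ricci-flat indefinite K\"ahler metric on $\mathbb C^n$.

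{\it Scope of the results} The metric was designed to reproduce classical field equations, with commuting spinor components, and the masses are its parameters. We make no claim about quantization, the origin of mass or confinement. The nonlocality lies in the dependence of the metric on $A$, while the resulting dynamics is the usual local one.

{\it Open questions} We have not determined the smallest dimension in which Results I and II can hold together. Gauge covariance of the metric itself has been established only for analytic fields, near $\{y=0,\ u=0\}$. An extension to curved space-time also remains to be found.

\section*{Appendix A: Completing the Proof of Result III}

Consider a rule of type (b). Fix $p$, holomorphic coordinates near $p$, and a value $\mathbf a$ with $|\mathbf a|<\delta'$. Choose $A\in\mathcal S$ with $\|A\|_3<\delta$ that attains $\mathbf a$ at $x_0=\pi(p)$, and write $g=g[A](p)$. Put
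\[
\theta_I{}^\mu=\partial_I\pi^\mu,\qquad
\kappa^\sigma=\frac{\partial\kappa}{\partial A_\sigma},\qquad
\kappa^{\rho\sigma}=\frac{\partial\kappa}{\partial(\partial_\rho A_\sigma)} .
\]
Let $\hat A$ be any smooth potential with the same $\mathbf a$ at $x_0$, and let $\hat g=g[\hat A](p)$. By (6.2), it suffices to prove that $\det\hat g=\det g$.

Set $b_{\mu\rho\sigma}=\partial_\mu\partial_\rho(\hat A-A)_\sigma(x_0)$. The chain rule and $\partial\bar\partial\pi=0$ give
\begin{equation}
\hat g=g+\theta P^\dagger+P\theta^\dagger+\theta H\theta^\dagger,\qquad
P_{I\mu}=(\partial_I\kappa^{\rho\sigma})\,b_{\mu\rho\sigma}. \tag{A.1}
\end{equation}
Here $\partial_I\kappa^{\rho\sigma}$ is taken at fixed $\mathbf a$, and $H$ is a real symmetric $4\times4$ matrix. If $b=0$, then $H_{\mu\nu}=\kappa^{\rho\sigma}\partial_\mu\partial_\nu\partial_\rho(\hat A-A)_\sigma$. Define the $4\times4$ matrices $\Theta=\theta^\dagger g^{-1}\theta$ and $Y=\theta^\dagger g^{-1}P$, the first of which is Hermitian. The identity $\det(1+BC)=\det(1+CB)$ yields
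\begin{equation}
\frac{\det\hat g}{\det g}=\det\begin{pmatrix}1+H\Theta+Y^\dagger&\ HY+P^\dagger g^{-1}P\\ \Theta&1+Y\end{pmatrix}
=\begin{cases}\det(1+H\Theta)&\text{if }P=0,\\ |\det(1+Y)|^2&\text{if }\Theta=0.\end{cases} \tag{A.2}
\end{equation}
By (6.2), this ratio is $1$ whenever $\hat A-A$ is a sufficiently small linear combination of given elements (6.3).

We shall use the following observation twice. Write $\Theta(\ell,\ell')=\ell_\mu\Theta^{\mu\nu}\ell'_\nu$. For $H=t\,\ell\ell^T+t'\ell'\ell'^T$,
\begin{equation}
\det(1+H\Theta)=[1+t\,\Theta(\ell,\ell)][1+t'\Theta(\ell',\ell')]-tt'|\Theta(\ell,\ell')|^2 . \tag{A.3}
\end{equation}
If this equals $1$ for all small real $t,t'$, then $\Theta(\ell,\ell')=0$. If that happens for all $\ell,\ell'$ in a set spanning $\mathbb R^4$, then $\Theta=0$.

\medskip
{\bf Case 1: the matrix $\kappa^{\rho\sigma}(p,\mathbf a)$ is not zero.}

Let $\Lambda$ be the set of $\ell$ that occur in an admissible pair with $\kappa^{\rho\sigma}\ell_\rho\epsilon_\sigma\ne0$. If $\kappa^{\rho\sigma}$ has a nonzero symmetric part, gauge pairs show that $\Lambda$ contains a nonempty open subset of $\mathbb R^4$. Otherwise some null pair gives a nonzero value, because the forms $\ell\wedge\epsilon$ span all two-forms. By continuity $\Lambda$ then contains an open piece of the light cone. Either way $\Lambda$ spans $\mathbb R^4$.

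Add to $A$ small multiples of two elements (6.3) with $k=3$, taken from such pairs. Then $P=0$, and $H=t\,\ell\ell^T+t'\ell'\ell'^T$ with arbitrary small $t,t'$. By (A.3), $\Theta=0$.

For every $\hat A$, the ratio (A.2) is now $|\det(1+Y)|^2$, where
\begin{equation}
Y^\nu{}_\mu=C^{\nu\rho\sigma}b_{\mu\rho\sigma},\qquad
C^{\nu\rho\sigma}=(\theta^\dagger g^{-1}\partial\kappa^{\rho\sigma})^\nu . \tag{A.4}
\end{equation}
We show that $C=0$. For an admissible pair put $c^\nu=C^{\nu\rho\sigma}\ell_\rho\epsilon_\sigma$. Add to $A$ two elements (6.3) with $k=2$ and small real coefficients $t,t'$. Then $Y=t\,c\ell^T+t'c'\ell'^T$, and
\begin{equation}
\big|(1+t\,\ell\cdot c)(1+t'\ell'\cdot c')-tt'(\ell\cdot c')(\ell'\cdot c)\big|=1 . \tag{A.5}
\end{equation}
A complex number $\lambda$ with $|1+t\lambda|=1$ for all small real $t$ is zero. Setting $t'=0$ or $t=0$ thus gives $\ell\cdot c=\ell'\cdot c'=0$. What remains of (A.5) gives
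\begin{equation}
(\ell\cdot c')(\ell'\cdot c)=0\quad\text{for any two admissible pairs.} \tag{A.6}
\end{equation}

First take two gauge pairs. The factors in (A.6) are polynomials in $(\ell,\ell')$, so one of them vanishes identically. Exchanging $\ell$ and $\ell'$ shows that both do. Hence $C^{\nu\rho\sigma}$ is antisymmetric in $\rho,\sigma$.

Next take two null pairs. The null pairs form a vector bundle over the future light cone without its vertex, which is a connected real-analytic manifold. The factors in (A.6) are analytic on the product of two copies of this bundle, so again both vanish identically. Null covectors span $\mathbb R^4$, so $c=0$ for every null pair. Since the forms $\ell\wedge\epsilon$ span all two-forms, $C=0$.

Consequently $Y=0$ and $\det\hat g=\det g$ for every $\hat A$.

\medskip
{\bf Case 2: $\kappa^{\rho\sigma}$ vanishes identically near $(p,\mathbf a)$.}

Here $\kappa$ is locally independent of $\partial A$. For every $\hat A$ we then have $P=0$ and $H_{\mu\nu}=\kappa^\sigma b_{\mu\nu\sigma}$. If $\kappa^\sigma=0$, then $\hat g=g$. Otherwise, use gauge pairs with $\kappa^\sigma\ell_\sigma\ne0$ in (6.3), with $k=2$. These $\ell$ span $\mathbb R^4$, so (A.3) gives $\Theta=0$. Thus $\det\hat g/\det g=\det(1+H\Theta)=1$ for every $\hat A$.

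\medskip
The two cases cover an open set of points $(p,\mathbf a)$ and the interior of its complement, and this union is dense. The determinant is a continuous function of $p$ and of the derivatives of the potential up to third order at $\pi(p)$. Hence (6.1) holds for all $p$ and all $|\mathbf a|<\delta'$, whatever the higher derivatives are. This proves Result III.

\begin{thebibliography}{99}
\bibitem{1} H.-J. Wang, \emph{General nonlocality in quantum fields}, J. Math. Phys. {\bf 49}, 033513 (2008); arXiv:quant-ph/0512191.
\bibitem{2} L. P. Eisenhart, Ann. Math. {\bf 30}, 591 (1928).
\bibitem{3} K. Finn, S. Karamitsos and A. Pilaftsis, \emph{The Eisenhart lift for field theories}, arXiv:1806.02431.
\bibitem{4} G. T. Horowitz and A. R. Steif, Phys. Rev. Lett. {\bf 64}, 260 (1990); G. Arciniega, F. Nettel, L. Pati\~no and H. Quevedo, \emph{Topological quantization of the free massive bosonic field}, arXiv:1201.3924.
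\bibitem{5} R. Kerner, Ann. Inst. H. Poincar\'e A {\bf 9}, 143 (1968); J. M. Overduin and P. S. Wesson, Phys. Rep. {\bf 283}, 303 (1997).
\bibitem{6} H. Benziadi, A. L\'opez Almorox and C. Tejero Prieto, \emph{Harmonic maps into principal bundles and generalized magnetic maps}, arXiv:2511.08413.
\bibitem{7} J. E. Rankin, \emph{Intrinsic Dirac behavior of scalar curvature in a quaternionic Weyl--Cartan geometry}, arXiv:1101.3606.
\bibitem{8} L. J. Mason and E. T. Newman, Commun. Math. Phys. {\bf 121}, 659 (1989); Q-H. Park, \emph{A master equation for multi-dimensional non-linear field theories}, arXiv:hep-th/9211037.
\bibitem{9} E. Witten, Phys. Lett. B {\bf 77}, 394 (1978); J. Isenberg, P. B. Yasskin and P. S. Green, Phys. Lett. B {\bf 78}, 462 (1978); N. P. Buchdahl, Trans. Amer. Math. Soc. {\bf 288}, 431 (1985).
\bibitem{10} E. M. Patterson and A. G. Walker, Quart. J. Math. {\bf 3}, 19 (1952).
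\bibitem{11} M. Castrill\'on L\'opez and I. Luj\'an, \emph{Strongly degenerate homogeneous pseudo-K\"ahler structures of linear type and complex plane waves}, arXiv:1207.5637.
\bibitem{12} E. Calabi, Ann. Sci. \'Ec. Norm. Sup. {\bf 12}, 269 (1979).
\bibitem{13} S. K. Wong, Nuovo Cimento A {\bf 65}, 689 (1970).
\bibitem{14} R. P. Feynman and M. Gell-Mann, Phys. Rev. {\bf 109}, 193 (1958).
\end{thebibliography}

\end{document}
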